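\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Id}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Strong approximation under summable memory]
{Polylogarithmic strong approximation for chains with summable memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

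\begin{abstract}
We show that the partial sums of a non-null chain of infinite order can be
coupled with a Brownian motion with error $O(\log^2 n)$ as soon as the
continuity rate of the chain is summable. Earlier theorems give a polynomial
error when the memory decays polynomially. The result follows from a theorem on
processes with almost independent increments, for which the order $\log^2 n$ is
optimal. The same theorem applies to quasimorphisms along random walks.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves a strong invariance principle with error $O(\log^2 n)$ for
chains of infinite order on a finite alphabet. We assume that the transition
probabilities are bounded away from zero and that their continuity rate is
summable. The series may converge arbitrarily slowly. Thus a polylogarithmic
approximation by Brownian motion does not require fast mixing.

In a chain of infinite order the law of each symbol may depend on the whole
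past. The continuity rate $\beta_k$ is the largest change in this law that can
be produced by modifying symbols more than $k$ steps back. Unbounded
probabilistic context trees and $g$-measures are described in this way. When
$\beta_k$ decays slowly, correlations may decay slowly as well, and there is in
general no spectral gap to work with.

Koml\'os, Major and Tusn\'ady \cite{KMT} proved that sums of i.i.d.\ variables
with an exponential moment stay within $O(\log n)$ of a Brownian motion. By a
theorem of B\'artfai \cite{Ba} this is optimal unless the variables are
Gaussian. How much dependence such an approximation can tolerate is an old
problem. For H\"older Gibbs measures, Denker and Philipp \cite{DP} obtained the
error $n^{1/2-\varepsilon}$, and the spectral method of Gou\"ezel \cite{Go}
gives $n^{1/4+\varepsilon}$. Merlev\`ede and Rio \cite{MR} reached $O(\log n)$
for bounded functionals of geometrically ergodic Markov chains. Cuny, Dedecker
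and Merlev\`ede \cite{CDM2} obtained powers of $\log n$ when the dependence
decays at an exponential or stretched exponential rate. See \cite{BM} for a
recent $O(\log^3n)$ bound for products of random matrices.

For slower decay the known errors are polynomial. Berkes, Liu and Wu
\cite{BLW}, and then Cuny, Dedecker and Merlev\`ede \cite{CDM1}, proved the
rate $o(n^{1/p})$ under a polynomial decay whose exponent must grow with $p$.
For intermittent maps a polynomial error is unavoidable \cite{CDKM}. Under
summability alone, the only error term we know of is the
$o(\sqrt{n\log\log n})$ given by martingale approximation \cite{HS}. The
situation is similar for general quasimorphisms along random walks, where
Bj\"orklund and Hartnick \cite{BH} proved the central limit theorem and the law
of the iterated logarithm.

Our starting point is the idea that Galves and Leonardi \cite{GL} used to
estimate context trees. Two copies of the chain with different pasts can be
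coupled so that the expected total number of disagreements is bounded
\cite{BFG,CFF}. They observed that this bound, with no rate of mixing, gives
empirical counts the same Gaussian tails as in the independent case. We use the
same coupling, in a form that survives exponential tilting, and we sharpen the
tail bound into an estimate for the density of a smoothed sum. The Brownian
motion is then built from small scales to large ones. Dyadic quantile couplings
go back to \cite{KMT}, an induction on bridges appears in \cite{Ch}, and dyadic
decompositions with small defects are used in \cite{MS} to prove central limit
theorems. The step we believe to be new uses the Gaussian isoperimetric
inequality to restore, at each scale, the independence between the bridge and
the endpoint.

Section~\ref{sec:def} contains the definitions and the statements. In
Section~\ref{sec:exp} we prove the exponential inequalities and the density
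estimate. In Section~\ref{sec:main} we construct the coupling and prove the
lower bounds. Section~\ref{sec:final} says what remains open.

\section{Definitions and results}\label{sec:def}

Let $A$ be a finite alphabet. A \emph{past} is a left-infinite sequence of
symbols of $A$. For a real function $F$ of the past and $k\ge0$, put
\[
\var_k(F)=\sup\{|F(x)-F(y)|\colon x\text{ and }y\text{ have the same last }k
\text{ symbols}\}.
\]
Let $(X_t)_{t\in\Z}$ be a stationary chain with transition kernel $p$, that is,
\[
\P(X_t=c\mid X_{-\infty}^{t-1})=p(c\,|\,X_{-\infty}^{t-1}),\qquad c\in A.
\]
Its \emph{continuity rate} is $\beta_k=\max_{c\in A}\var_k(p(c\,|\,\cdot))$.
The next two assumptions amount to those of \cite{GL}.

\begin{assumption}\label{a1}
The kernel is non-null: $p_*=\inf_{c,x}p(c\,|\,x)>0$.
\end{assumption}

\begin{assumption}\label{a2}
The continuity rate is summable: $\sum_k\beta_k<\infty$.
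\end{assumption}

We will only use the following consequence of these assumptions.

\begin{definition}\label{def:aii}
A real process $(S_k)_{k\ge0}$ with $S_0=0$ has \emph{almost independent
increments} if there is $D>0$ such that $\E e^{|S_1|/D}\le2$ and the following
holds for every $m=2^j$, $j\ge0$. On an extension of the probability space
there is a copy $S''$ of $S'=(S_k)_{0\le k\le m}$, independent of $S'$, such
that
\[
\Delta=\max_{0\le k\le m}|S_{m+k}-S_m-S''_k|
\quad\text{satisfies}\quad
\E\bigl[e^{\Delta/D}\bigm|S',S''\bigr]\le2 .
\]
\end{definition}

The letters $C,c$ denote positive constants that may depend on the process and
may change from line to line. Write $Z_j=S_{2^j}$. By
Definition~\ref{def:aii},
\begin{equation}\label{rec}
Z_{j+1}=Z_j'+Z_j''+\xi,\qquad \E\bigl[e^{|\xi|/D}\bigm|Z_j',Z_j''\bigr]\le2,
\end{equation}
where $Z_j',Z_j''$ are independent copies of $Z_j$. Hence
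$|\E Z_{j+1}-2\E Z_j|\le C$ and $|\sd(Z_{j+1})-\sqrt2\sd(Z_j)|\le C$, where
$\sd$ is the standard deviation. Summing geometric series, we see that
$\mu=\lim 2^{-j}\E Z_j$ and $\sigma=\lim2^{-j/2}\sd(Z_j)$ exist, and that
\begin{equation}\label{mom}
|\E Z_j-\mu2^j|\le C,\qquad |\sd(Z_j)-\sigma2^{j/2}|\le C .
\end{equation}

We can now state our main result.

\begin{theorem}\label{main}
Let $(S_k)$ have almost independent increments. For every $a>0$ there is $C$
such that, for every $n\ge2$, the process can be coupled with a standard
Brownian motion $B$ so that
\[
\P\Bigl(\max_{k\le n}|S_k-\mu k-\sigma B_k|>C\log^2n\Bigr)\le n^{-a}.
\]
In particular this holds for
\begin{equation}\label{sum}
S_k=\sum_{t=1}^kF(X_{-\infty}^t)
\end{equation}
whenever the chain satisfies Assumptions~\ref{a1} and~\ref{a2} and
$\sum_{k\ge0}\var_k(F)<\infty$.
\end{theorem}

It yields the following almost sure invariance principle.

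\begin{corollary}\label{asip}
In the setting of Theorem~\ref{main}, the whole process can be coupled with a
standard Brownian motion $B$ so that
\[
S_n=\mu n+\sigma B_n+O(\log^2n)\qquad\text{almost surely.}
\]
\end{corollary}

The number of occurrences of a fixed word is a sum of the form \eqref{sum}.
Here is a second class of examples. Let $G$ be a countable semigroup and let
$q\colon G\to\R$ be a \emph{quasimorphism}, meaning that $q(gh)-q(g)-q(h)$ is
bounded. Let $g_1,g_2,\dots$ be i.i.d., and suppose that $|q(g_1)|$ has an
exponential moment. Then $S_k=q(g_1\cdots g_k)$ has almost independent
increments, with $S''_k=q(g_{m+1}\cdots g_{m+k})$. So Theorem~\ref{main} and
Corollary~\ref{asip} hold for it, with no hypothesis on the geometry of $G$.

The last result shows that the exponent $2$ is optimal under
Definition~\ref{def:aii}. It also shows that summability of $\var_k(F)$ is the
right threshold on the polynomial scale.

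\begin{proposition}\label{sharp}
\textup{(a)} There are a process with almost independent increments and
constants $a,c>0$ such that, for all large $n=2^J$, every coupling satisfies
\[
\P(|S_n-\mu n-\sigma B_n|>c\log^2n)>n^{-a}.
\]
\textup{(b)} Let $1/2<\alpha<1$ and let $(X_t)$ be independent uniform signs.
There is a centered $F$ with $\var_k(F)=O(k^{-\alpha})$ and
$\sigma^2=\lim\Var(S_n)/n\in(0,\infty)$ such that, for all large $n$, every
coupling satisfies
\[
\P(|S_n-\sigma B_n|>cn^{1-\alpha})>n^{-4}.
\]
\end{proposition}

\section{Exponential inequalities and a density estimate}\label{sec:exp}

Centering and scaling preserve Definition~\ref{def:aii}, with another value of
$D$. The proof of Theorem~\ref{main} rests on the following estimate for a
smoothed version of $Z_j$.

\begin{theorem}\label{score}
Let $(S_k)$ have almost independent increments, with $\mu=0$ and $\sigma=1$.
There is $\lambda\ge1$ such that the following holds for all large $J$ and all
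$m=2^j$ with $J^3\le m\le2^J$. Let
\begin{equation}\label{Y}
Y_j=\eta+Z_0'+Z_0+Z_1+\dots+Z_{j-1},
\end{equation}
where the terms are taken independent, $Z_0'$ is a copy of $Z_0$, and $\eta$ is
centered Gaussian with variance $\lambda J$. Then
\begin{equation}\label{tailY}
\P(|Y_j|>y\sqrt m)\le Ce^{-cy^2},\qquad 0\le y\le m^{1/5},
\end{equation}
and the density $f$ of $Y_j$ satisfies
\begin{equation}\label{scoreY}
\Bigl|\frac{f'(x)}{f(x)}+\frac xm\Bigr|\le\frac{Cj}{m}\Bigl(1+\frac{x^2}m\Bigr),
\qquad |x|\le m^{7/10}.
\end{equation}
\end{theorem}

We first check that chains with summable memory fit in this framework. The
lemma below is a conditional form of the loss of memory property used in
\cite{GL}.

\begin{lemma}\label{memory}
Under Assumptions~\ref{a1} and~\ref{a2}, if $\sum_k\var_k(F)<\infty$, then the
process \eqref{sum} has almost independent increments.
\end{lemma}

\begin{proof}
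Take the chain $X$ up to time $m$ and an independent stationary copy
$(X'_t)_{t\in\Z}$. We continue $X$ as follows, using fresh randomness at each
step. Let $t>m$, let $x,x'$ be the two pasts before time $t$, and let $c=X'_t$.
Put $X_t=c$ with probability $\min\{1,p(c|x)/p(c|x')\}$. Otherwise draw $X_t$
from the law proportional to $(p(\cdot|x)-p(\cdot|x'))_+$. Given both pasts,
$X'_t$ has law $p(\cdot|x')$, so $X_t$ has law $p(\cdot|x)$. Hence $X$ is the
stationary chain.

Now condition on $X_{-\infty}^m$ and on the whole of $X'$. If $x$ and $x'$ have
the same last $k$ symbols, then $X_t\ne X'_t$ has probability at most
$\pi_k=\min\{1-p_*,\beta_k/p_*\}$. After time $m$, and after each disagreement,
the probability of never disagreeing again is therefore at least
$\pi=\prod_{k\ge0}(1-\pi_k)>0$. So the number $H$ of disagreements after time
$m$ satisfies
\[
\P(H\ge h\mid X_{-\infty}^m,X')\le(1-\pi)^h,\qquad h\ge0 .
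\]
Put $S''_k=\sum_{t=m+1}^{m+k}F((X')_{-\infty}^t)$. Group the times $t>m$
according to the last disagreement in $(m,t]$, if any. This gives
$\Delta\le(H+1)\sum_{k\ge0}\var_k(F)$. Since $F$ is bounded, any large $D$
will do.
\end{proof}

In the rest of this section $(S_k)$ has almost independent increments and
$\mu=0$. We write $w=\theta+\ii t$ with $\theta,t$ real, and
$M_j(w)=\E e^{wZ_j}$. For $|\theta|\le1/(2D)$, \eqref{rec} gives
\begin{equation}\label{xi}
\E\bigl[|e^{w\xi}-1|\bigm|Z_j',Z_j''\bigr]\le C|w|,\qquad
\E\bigl[(1+\xi^2)e^{\theta\xi}\bigm|Z_j',Z_j''\bigr]\le C .
\end{equation}
So the $M_j$ are finite on this strip, and
\begin{equation}\label{square}
|M_{j+1}(w)-M_j(w)^2|\le C|w|M_j(\theta)^2 .
\end{equation}
Fix $\delta_0\in(0,1/(4D)]$ with $C\delta_0\le1/2$ for the constant in these
bounds. We call $\theta$ \emph{$j$-admissible} if
$|\theta|\le\min\{\delta_0,2^{-3j/10}\}$. Such a $\theta$ is $i$-admissible for
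all $i\le j$, and satisfies $j|\theta|\le C$.

\begin{lemma}\label{expo}
If $\theta$ is $j$-admissible, then
\[
M_j(\theta)\le\exp(C|\theta|+C2^j\theta^2),\qquad
\E\bigl[|Z_j|e^{\theta Z_j}\bigr]\le C(2^{j/2}+2^j|\theta|)M_j(\theta).
\]
Moreover, for all $|\theta|\le\delta_0$,
\begin{equation}\label{maximal}
\E\sum_{k=1}^{2^j}e^{\theta S_k}\le M_0(\theta)\prod_{i<j}\bigl(1+2M_i(\theta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $s_i(\theta)$ be the standard deviation of $Z_i$ when its law is tilted by
$e^{\theta Z_i}$. Tilt the joint law in \eqref{rec} by $e^{\theta Z_{i+1}}$. By
\eqref{xi}, the pair $(Z_i',Z_i'')$ then has density at most $1+C|\theta|$ with
respect to two independent tilted copies of $Z_i$, and $\xi$ has a bounded
second moment. Hence
\[
s_{i+1}(\theta)\le(1+C|\theta|)\sqrt2\,s_i(\theta)+C .
\]
As $j|\theta|\le C$, we get $(\log M_j)''(\theta)=s_j(\theta)^2\le C2^j$. Also
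$|(\log M_j)'(0)|\le C$ by \eqref{mom}. The first two bounds follow by
integration. Finally, Definition~\ref{def:aii} shows that passing from $j$ to
$j+1$ multiplies the left side of \eqref{maximal} by at most $1+2M_j(\theta)$.
\end{proof}

The Laplace transform of a centered Gaussian law with variance $m$ solves
$L'(w)=mwL(w)$. For any $L$ analytic near the line $\theta+\ii\R$, integrating
the derivative of $L(w)e^{-mw^2/2}$ along that line gives
\begin{equation}\label{ode}
\bigl|L(\theta+\ii t)-L(\theta)e^{\ii m\theta t-mt^2/2}\bigr|
\le|t|\sup_{w=\theta+\ii s,\ |s|\le|t|}|L'(w)-mwL(w)| .
\end{equation}
The next lemma shows that $M_j$ nearly solves the Gaussian equation.

\begin{lemma}\label{laplace}
Let $\sigma=1$. There is $\delta\in(0,1)$ such that, for all $j$ and all
$j$-admissible $\theta$,
\begin{align}
|M_j'(w)-2^jwM_j(w)|&\le C\bigl(1+(j+1)2^j|w|^2\bigr)M_j(\theta)
&&\text{for }t\in\R,\label{stein}\\
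|M_j(w)|&\le M_j(\theta)/4
&&\text{for }2^{1-j/2}\le|t|\le\delta.\label{quarter}
\end{align}
\end{lemma}

\begin{proof}
We begin with small $w$. By Lemma~\ref{expo},
$\E\exp(\delta_02^{-i/2}|Z_i|)\le C$. So there is $c_1\in(0,\delta_0/2]$ such
that $|M_i(w)-1|\le1/10$ for $|w|\le2c_12^{-i/2}$ and all $i$. Let
$\Psi_i=\log M_i$ on this disc. By \eqref{square},
$|\Psi_{i+1}-2\Psi_i|\le C2^{-i/2}$ on the disc of index $i+1$. Apply Cauchy's
inequalities to each term of
\[
\Psi_j=2^j\Psi_0+\sum_{i<j}2^{j-i-1}(\Psi_{i+1}-2\Psi_i).
\]
For $|w|\le c_12^{-j/2}$ we obtain
\begin{equation}\label{cauchy}
|\Psi_j'''(w)|\le C(j+1)2^j,\qquad|\Psi_j''''(w)|\le C2^{3j/2}.
\end{equation}
By \eqref{mom}, $|\Psi_j'(0)|\le C$ and $|\Psi_j''(0)-2^j|\le C2^{j/2}$.
Taylor's formula for $\Psi_j'$ now gives \eqref{stein} when
$|w|\le c_12^{-j/2}$.

Suppose next that $|w|>c_12^{-j/2}$. Put $\Gamma_i=M_i'(w)-2^iwM_i(w)$ and
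$r_i=|\Gamma_i|/M_i(\theta)$. Let $i_0<j$ be the largest $i\ge0$ with
$|w|\le c_12^{-i/2}$, or $i_0=0$ if there is none. Then $2^i|w|^2\ge c_1^2/2$
for $i\ge i_0$. By the first case, or by the trivial bound $r_0\le C(1+|w|)$,
we have $r_{i_0}\le C(i_0+1)2^{i_0}|w|^2$. With $\Sigma=Z_i'+Z_i''$,
\[
\Gamma_{i+1}=2\Gamma_iM_i(w)
+\E\bigl[(\Sigma-2^{i+1}w)e^{w\Sigma}(e^{w\xi}-1)\bigr]
+\E\bigl[\xi e^{w\xi}e^{w\Sigma}\bigr].
\]
By \eqref{xi} and Lemma~\ref{expo}, the last two terms are bounded by
\[
C\bigl(1+2^{i/2}|w|+2^i|w|^2\bigr)M_i(\theta)^2 .
\]
Dividing by $M_{i+1}(\theta)\ge(1-C|\theta|)M_i(\theta)^2$, we find
\[
r_{i+1}\le(1+C|\theta|)\bigl(2r_i+C2^i|w|^2\bigr),\qquad i_0\le i<j .
\]
Since $j|\theta|\le C$, this gives $r_j\le C(j+1)2^j|w|^2$ and proves
\eqref{stein}.

For \eqref{quarter}, let $i\le j$ be such that $4\le2^it^2<8$, and put
$u_l=|M_l(w)|/M_l(\theta)$. We have $2^i|w|^2\le8+2^{2i/5}$. So \eqref{ode} and
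\eqref{stein} give
\[
u_i\le e^{-2}+C(i+1)2^{-i/10}.
\]
If $\delta$ is small, then $i$ is large and $|w|\le\delta+2^{-3i/10}$ is small.
In particular $u_i\le1/4$. By \eqref{square}, $u_{l+1}\le u_l^2+C|w|$, so the
bound $u_l\le1/4$ propagates up to $l=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{score}]
Take $\lambda=8/\delta^2$. The Laplace transform of $Y_j$ is
\[
L(w)=e^{\lambda Jw^2/2}M_0(w)\prod_{i<j}M_i(w).
\]
For large $J$ every $|\theta|\le m^{-3/10}$ is $j$-admissible, and
Lemma~\ref{expo} gives $L(\theta)\le Ce^{Cm\theta^2}$. Chernoff's bound yields
\eqref{tailY}.

Divide the modulus of each factor of $L(w)$ by its value at $\theta$. We claim
that the product of these ratios is at most $C(1+mt^2)^{-2}$, even if one
factor $M_i$ is left out. All the ratios are at most $1$. If $0<|t|\le\delta$,
then by \eqref{quarter} at least $\log_2(mt^2)-4$ of the remaining ones are at
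most $1/4$. If $|t|>\delta$, the Gaussian ratio alone satisfies
\[
e^{-\lambda Jt^2/2}\le e^{-2J}e^{-t^2/4}\le Cm^{-2}(1+t^2)^{-2}.
\]
The claim follows in both cases.

Since $1+\sum_{i<j}2^i=m$, the product rule, \eqref{stein} and the claim give
\begin{align}
|L'(w)-mwL(w)|
&\le C\bigl(J|w|+j+jm|w|^2\bigr)(1+mt^2)^{-2}L(\theta)\notag\\
&\le Cj(1+m\theta^2)(1+mt^2)^{-1}L(\theta).\label{steinL}
\end{align}
Here we used $J|w|\le J^2/m+m|w|^2$ and $m\ge J^3$.

Fix $|x|\le m^{7/10}$ and take $\theta=x/m$. Fourier inversion gives
\begin{align*}
2\pi e^{\theta x}f(x)&=\int e^{-\ii tx}L(w)\,dt,\\
2\pi e^{\theta x}\bigl(xf(x)+mf'(x)\bigr)
&=\int e^{-\ii tx}\bigl(L'(w)-mwL(w)\bigr)\,dt .
\end{align*}
By \eqref{steinL}, the second integral has modulus at most
$Cj(1+x^2/m)L(\theta)/\sqrt m$. In the first one put $t=u/\sqrt m$. By
\eqref{ode}, \eqref{steinL} and the claim,
\[
\bigl|e^{-\ii tx}L(w)/L(\theta)-e^{-u^2/2}\bigr|
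\le C\min\bigl\{jm^{-1/10}|u|,\,(1+u^2)^{-2}\bigr\}.
\]
The integral of the right side in $u$ tends to $0$ as $m\to\infty$. So the
first integral is at least $L(\theta)/\sqrt m$ for large $J$. Dividing the two
estimates gives \eqref{scoreY}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We need two coupling lemmas. Let $\varphi$ and $\Phi$ be the standard normal
density and distribution function, and let $\bar\Phi=1-\Phi$. New variables are
always built from the variables mentioned and from fresh independent
randomness. The point of the first lemma is that it does not depend on the
dimension and requires no regularity of the density.

\begin{lemma}\label{iso}
Let $X\in\R^d$ and $\Xi\in\R^2$ be random, and let $r\colon\R^2\to(0,\infty]$
be measurable. Suppose that, when $r(\Xi)<\infty$, the conditional law of $X$
given $\Xi$ has density between $e^{-r(\Xi)}$ and $e^{r(\Xi)}$ with respect to
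the standard Gaussian measure $\gamma$. Then there is $\tilde X$ with law
$\gamma$, independent of $\Xi$, such that $|X-\tilde X|\le8r(\Xi)$ in the
Euclidean norm.
\end{lemma}

\begin{proof}
On $\{r(\Xi)=\infty\}$ take an independent Gaussian vector. By conditioning on
the events $\{2^{l-1}<r(\Xi)\le2^l\}$, $l\in\Z$, it suffices to obtain the
bound $4r$ when $r$ is constant.

Let $\nu$ be one of the conditional laws and let $E\subset\R^d$ be closed, with
$0<\gamma(E)<1$. Then $\nu(E)/\nu(E^c)\le e^{2r}\gamma(E)/\gamma(E^c)$. The
derivative of $\log(\Phi/\bar\Phi)$ is $\varphi/(\Phi\bar\Phi)\ge1/2$. Hence
\[
\nu(E)\le\Phi\bigl(\Phi^{-1}(\gamma(E))+4r\bigr)\le\gamma(E^{4r}),
\]
where $E^{4r}$ is the closed $4r$-neighborhood of $E$. The second inequality is
the Gaussian isoperimetric inequality \cite{Bo}. The bound
$\nu(E)\le\gamma(E^{4r})$ is trivial if $\gamma(E)\in\{0,1\}$.

Now let $E\subset\R^2\times\R^d$ be closed, and let $E^+$ be the closed set
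obtained by enlarging each section by $4r$. Integrating over $\Xi$ gives
\[
\P((\Xi,X)\in E)\le(\operatorname{law}(\Xi)\otimes\gamma)(E^+).
\]
By Strassen's theorem \cite{St}, these inequalities imply that the two laws
have a coupling carried by the closed relation
$\{\Xi=\tilde\Xi,\ |X-\tilde X|\le4r\}$.
\end{proof}

The second lemma is a quantile inequality of a standard type, see
\cite{KMT,MZ}.

\begin{lemma}\label{quantile}
There are absolute constants $c_0,C_0>0$ with the following property. Let
$R\ge1$, $0<\varepsilon\le\kappa\le c_0$ and $\varepsilon R\le c_0$. Suppose
that on $[-R,R]$ the law of $T$ has density proportional to $\varphi e^\rho$,
where
\[
|\rho(\tau)|\le\kappa(1+|\tau|)+\varepsilon|\tau|^3 .
\]
Then there is a standard normal $N$ such that
\[
\P\bigl(|T-N|>C_0(\kappa+\varepsilon T^2)\bigr)\le\P(|T|>R)+C_0e^{-R^2/2}.
\]
\end{lemma}

\begin{proof}
In this proof all constants are absolute and $c_0\le1/16$. Extend $\rho$ by
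$0$, and let $\tilde T$ have density proportional to $\varphi e^\rho$ on $\R$.
Put $d(y)=\kappa+\varepsilon y^2$ and
$h(u)=\kappa u+4\varepsilon u^2\min\{u,R\}$. For $0\le y\le R$ and $u\ge0$,
\[
|\rho(y+u)|\le4(1+y)d(y)+h(u).
\]
Let $G$ be standard normal. Given $G>y$, the overshoot $G-y$ is stochastically
smaller than $|G|$. We have both $h(u)\le\kappa(u+4u^3)$ and $h(u)\le u+u^2/4$,
so $\E e^{h(|G|)}\le1+C\kappa$. Using Jensen's inequality for the lower bound,
we get
\[
\int_y^\infty\varphi e^\rho=\bar\Phi(y)\exp\bigl(O((1+y)d(y))\bigr).
\]
The same holds for the left tail, and $y=0$ shows that
$\int\varphi e^\rho=e^{O(\kappa)}$. Therefore
\[
|\log\P(\tilde T>y)-\log\bar\Phi(y)|\le C(1+y)d(y),\qquad0\le y\le R .
\]
Let $N$ be the increasing function of $\tilde T$ that is standard normal. On
the interval $|x-y|\le(1+y)/2$ we have $-(\log\bar\Phi)'(x)\ge c(1+y)$. Also
$d(y)\le c_0(1+y)$. So if $c_0$ is small, then $|N-\tilde T|\le Cd(\tilde T)$
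for $0\le\tilde T\le R$. The case $-R\le\tilde T\le0$ is symmetric.

Finally, the laws of $T$ and $\tilde T$ are proportional on $[-R,R]$, and
$\P(|\tilde T|>R)\le Ce^{-R^2/2}$. They can thus be coupled so that
$T=\tilde T\in[-R,R]$ outside an event of probability at most
$\P(|T|>R)+Ce^{-R^2/2}$.
\end{proof}

This construction is explicit, so it can also be carried out conditionally on
another variable.

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion about chains follows from the general one and
Lemma~\ref{memory}. We may assume that $\mu=0$ and that $n=2^J$ is large.
Constants may now depend on $a$. We call an event \emph{negligible} if its
probability is at most $Cn^{-a-2}$. We will discard $O(n)$ negligible events.

Suppose first that $\sigma=0$. By \eqref{rec} and \eqref{mom} there is $x_0$
such that $\P(|Z_j|>x_0)$ and $\P(|\xi|>x_0\mid Z_j',Z_j'')$ are at most $1/10$
for all $j$. For $x\ge x_0$, consider the event that one of $|Z_j'|,|Z_j''|$
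exceeds $x$ while the other and $|\xi|$ are at most $x_0$. It shows that
\[
\P(|Z_{j+1}|>x-2x_0)\ge2(9/10)^2\,\P(|Z_j|>x).
\]
Hence $\sup_j\P(|Z_j|>x)\le Ce^{-cx}$, and $\sup_jM_j(\pm\theta)<\infty$ for
some $\theta\in(0,\delta_0]$. By \eqref{maximal}, $\max_{k\le n}|S_k|\le CJ$
outside a negligible event. This proves the theorem when $\sigma=0$.

From now on $\sigma=1$. A \emph{pair of level $j$} consists of a copy $S$ of
the path up to time $m=2^j$ and a real variable $Y$. We define its law by
induction. At level $0$ put $Y=S_1+\eta$, with an independent $\eta$ as in
Theorem~\ref{score}. Given independent pairs $(S',Y')$ and $(S'',Y'')$ of level
$j$, draw the path $S$ up to time $2m$ from its conditional law given
$(S',S'')$ in Definition~\ref{def:aii}, and put
\begin{equation}\label{newY}
Y=Y'+S''_m .
\end{equation}
At level $j$ the variable $Y$ then has the law \eqref{Y}.

Call $\zeta=S_m-Y$ the \emph{offset} of a pair. By \eqref{newY}, the new offset
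is $\zeta'+\xi$. It does not involve $\zeta''$, and this keeps it small. Indeed,
at every level $j\le J$,
\[
\E e^{|\zeta|/D}\le2^j\,\E e^{|\eta|/D}\le e^{CJ}.
\]
Choose $Q=C_1J$ so that $\{|\zeta|>Q\}$ and $\{\Delta>Q\}$ are negligible at
every level. Using \eqref{tailY}, choose $R=C_2\sqrt J$ so that
$e^{-R^2/2}\le n^{-a-2}$ and $\{|Y|>R\sqrt m/4\}$ is negligible for
$J^3\le m\le n$. Let $m_0=2^{j_0}$ be the least power of two with
$m_0\ge KJ^3$, where the constant $K\ge1$ is fixed below. For large $n$ and
$m\ge m_0$,
\begin{equation}\label{ranges}
R\ge4,\qquad Q\le\sqrt m,\qquad3R\sqrt m\le m^{7/10}.
\end{equation}

A \emph{triple of level $j$} is a pair $(S,Y)$ together with a Brownian bridge
$b=(b_k)_{0\le k\le m}$ that is independent of $Y$. The bridge may depend on
$S$. To a triple we attach the path
\[
W_k=b_k+\frac km\,Y,\qquad0\le k\le m .
\]
At level $j_0$ we take $b$ independent of $(S,Y)$. The values $\theta=\pm1/J$
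are $j_0$-admissible, and by Lemma~\ref{expo} they make the right side of
\eqref{maximal} at most $e^{CJ}$. Hence, outside a negligible event,
\begin{equation}\label{base}
\max_{k\le m_0}|S_k-W_k|\le\max_k|S_k|+\max_k|b_k|+|Y|\le CJ^2 .
\end{equation}
The next lemma is the inductive step. We write $W'\oplus W''$ for the path that
follows $W'$ and then the increments of $W''$.

\begin{lemma}\label{step}
If $K$ is large enough, the following holds for $j_0\le j<J$ and $m=2^j$. Let
$(S',Y',b')$ and $(S'',Y'',b'')$ be independent triples of level $j$. The pair
$(S,Y)$ built from them can be completed to a triple such that, outside a
negligible event,
\[
\max_{k\le2m}|W_k-(W'\oplus W'')_k|\le CJ\Bigl(1+\frac{(Y')^2+(Y'')^2}m\Bigr).
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $K$. Put
\[
\bar\zeta=\zeta''\Id\{|\zeta''|\le Q\},\qquad U=Y'+\bar\zeta,\qquad V=Y''.
\]
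Then $Y=U+V$ outside a negligible event. Let $f$ be the common density of $Y'$
and $Y''$, and let $\gamma$ be the law of $b''$. The variable $Y'$ is
independent of the second triple, and $V$ is independent of $b''$. So
$(U,V,b'')$ has law
\[
f(u)f(v)H(u,v,\omega)\,du\,dv\,\gamma(d\omega),\qquad
H(u,v,\omega)=\frac{\E[f(u-\bar\zeta)\mid V=v,\,b''=\omega]}{f(u)} .
\]
By \eqref{scoreY}, $|f'(x)/f(x)|\le C(1+|x|/\sqrt m)/\sqrt m$ for
$|x|\le m^{7/10}$. Together with \eqref{ranges} this gives
\begin{equation}\label{H}
|\log H(u,v,\omega)|\le\frac{CQ}{\sqrt m}\Bigl(1+\frac{|u|}{\sqrt m}\Bigr),
\qquad|u|\le2R\sqrt m .
\end{equation}
The same bound holds for the logarithm of
$\bar H(u,v)=\int H(u,v,\omega)\gamma(d\omega)$.

\emph{The right bridge.} Given $(U,V)$, the bridge $b''$ has density
$H/\bar H$ with respect to $\gamma$. Under $\gamma$ the increments form a
standard Gaussian vector in a hyperplane of $\R^m$. The maximum norm of a path
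is at most $\sqrt m$ times the Euclidean norm of its increments. By \eqref{H}
and Lemma~\ref{iso}, there is a Brownian bridge $\tilde b$, independent of
$(U,V)$, with
\begin{equation}\label{cost1}
\max_k|\tilde b_k-b''_k|\le CQ\bigl(1+|U|/\sqrt m\bigr)
\qquad\text{when }|U|\le2R\sqrt m .
\end{equation}

\emph{The midpoint.} Let $T=(U-V)/\sqrt{2m}$. The events $\{|T|>R\}$ and
$\{|U+V|>R\sqrt m\}$ are negligible. Condition on $U+V=s$, with
$z=|s|/\sqrt m\le R$. Write $g(x)=\log f(x)+x^2/(2m)$,
$u=s/2+\tau\sqrt{m/2}$ and $v=s/2-\tau\sqrt{m/2}$. The conditional density of
$T$ is proportional to $\varphi(\tau)e^{\rho(\tau)}$, where
\[
\rho(\tau)=g(u)+g(v)-2g(s/2)+\log\bar H(u,v).
\]
By \eqref{scoreY} and \eqref{H}, on $[-R,R]$ we have
$|\rho(\tau)|\le\kappa(1+|\tau|)+\varepsilon|\tau|^3$ with
\[
\varepsilon=\frac{Cj}{\sqrt m},\qquad
\kappa=\frac{C}{\sqrt m}\bigl(j(1+z^2)+Q(1+z)\bigr).
\]
As $m\ge KJ^3$, we have $\varepsilon R=o(1)$ and $\kappa\le CK^{-1/2}+o(1)$
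when $n\to\infty$, uniformly in $j$ and $z$. Fix $K$ so that
Lemma~\ref{quantile} applies, and use it to define $N$. If $z>R$, let $N$ be an
independent standard normal variable. In this way $N$ is standard normal and
independent of $U+V$. Outside a negligible event,
\begin{equation}\label{cost2}
\sqrt m\,|T-N|\le CJ\bigl(1+(U^2+V^2)/m\bigr).
\end{equation}

\emph{The new bridge.} The bridge $b'$ is independent of $(Y',S'',Y'',b'')$,
hence of $(U,V,\tilde b,N)$. Next, $\tilde b$ is independent of $(U,V,N)$, and
$N$ is independent of $U+V$. So $b'$, $\tilde b$, $N$ and $U+V$ are mutually
independent. For $0\le k\le m$ put
\[
\bar b_k=b'_k+\frac km\sqrt{\frac m2}\,N,\qquad
\bar b_{m+k}=\tilde b_k+\Bigl(1-\frac km\Bigr)\sqrt{\frac m2}\,N .
\]
Then $\bar b$ is a Brownian bridge of length $2m$, independent of $U+V$. The
law of $(Y,\bar b)$ is therefore within $2\P(Y\ne U+V)$, in total variation, of
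the product of its marginals. A maximal coupling, conditionally on $Y$, gives a
Brownian bridge $b$ that is independent of $Y$ and equals $\bar b$ outside a
negligible event.

Suppose that $b=\bar b$ and $Y=U+V$. At the times $0$, $m$ and $2m$ the
difference $W-W'\oplus W''$ takes the values $0$,
$\bar\zeta+\sqrt{m/2}\,(N-T)$ and $\bar\zeta$. It is linear in between, except
for the term $\tilde b-b''$ on the second half. The lemma follows from
\eqref{cost1}, \eqref{cost2} and $|U|\le|Y'|+\sqrt m$.
\end{proof}

We return to the proof of the theorem. Start from independent triples of level
$j_0$, one for each dyadic interval of length $m_0$ in $(0,n]$, and apply
Lemma~\ref{step} repeatedly. Each longer dyadic interval receives a triple, and
triples of disjoint intervals are independent. Discard all the negligible
events met so far, for every interval. Let $(S,Y,b)$ be the final triple.

Fix $k\in(0,n]$. Let $I_j$ be the dyadic interval of length $2^j$ containing
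$k$, and let $I_j^*=I_{j+1}\setminus I_j$. Denote by $y_j$ and $y_j^*$ the
values of $2^{-j/2}|Y|$ for these two intervals. Passing from $I_j$ to
$I_{j+1}$ increases $|S-W|$ at the point $k$ by at most $\Delta+|\zeta'|\le2Q$
plus the bound of Lemma~\ref{step}. With \eqref{base} we obtain
\begin{equation}\label{total}
|S_k-W_k|\le CJ^2+CJ\sum_{j=j_0}^{J-1}\bigl(y_j^2+(y_j^*)^2\bigr).
\end{equation}
By \eqref{newY} and \eqref{ranges}, $y_{j+1}\le(y_j+y_j^*+1)/\sqrt2$. Also
$y_{j_0}\le R$. The triangle inequality in $\ell^2$ then gives
\[
\sum_jy_j^2\le CJ+C\sum_j(y_j^*)^2 .
\]
The intervals $I_j^*$ are disjoint, so the $y_j^*$ are independent. By
\eqref{tailY}, $\E\exp(c\min\{y_j^*,R\}^2)\le C$. Hence
$\sum_j\min\{y_j^*,R\}^2\le CJ$ outside one more negligible event for each $k$.
The events $\{y_j^*>R\}$ have already been discarded, so \eqref{total} yields
$\max_{k\le n}|S_k-W_k|\le CJ^2$.

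It remains to make the endpoint Gaussian. By \eqref{scoreY},
Lemma~\ref{quantile} applies to $T=Y/\sqrt n$ with
$\kappa=\varepsilon=CJ/\sqrt n$. It gives a standard normal $N$, independent of
$b$, such that outside a negligible event
\[
|Y-\sqrt n\,N|\le CJ(1+Y^2/n)\le CJ^2 .
\]
Then $B_k=b_k+kN/\sqrt n$ is a Brownian motion at integer times, and
$\max_{k\le n}|S_k-B_k|\le CJ^2$. The discarded events have total probability
at most $Cn^{-a-1}\le n^{-a}$. This proves the theorem. On the same event
$|Y/\sqrt n-N|\le1$ and $|S_n-Y|\le Q$, so we also have
\begin{equation}\label{endpoint}
|S_n-B_n|\le CJ(1+B_n^2/n).
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asip}]
If $\sigma=0$, apply the Borel--Cantelli lemma along the powers of two.
Otherwise assume $\mu=0$ and $\sigma=1$. Take independent couplings
$(S^{(j)},B^{(j)})$ of lengths $2^j$, $j\ge0$, given for large $j$ by the
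preceding proof with $a=1$. Once $S$ is built up to time $2^j$, extend it to
time $2^{j+1}$ by the conditional law of Definition~\ref{def:aii} with
$S''=S^{(j)}$. Call the resulting error $\Delta_j$. Let $B$ be the
concatenation of an independent Brownian motion on $[0,1]$ and the $B^{(j)}$,
and put $N_j=2^{-j/2}B^{(j)}_{2^j}$.

By the Borel--Cantelli lemma, almost surely the bound of Theorem~\ref{main},
the bound \eqref{endpoint} and $\Delta_j\le Cj$ hold for all large $j$. Thus,
for $2^J<k\le2^{J+1}$,
\[
|S_k-B_k|\le O(1)+CJ^2+CJ\sum_{j<J}N_j^2 .
\]
The last sum is $O(J)$ by the strong law of large numbers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) Let $S_1$ be Gaussian with standard deviation $10$. Define the law of the
path up to time $2m$ as that of $S'\oplus S''$, with
\[
\xi=\Id\{|\Sigma-\E\Sigma|>\sd(\Sigma)\},\qquad\Sigma=S'_m+S''_m,
\]
added at time $2m$. Then $\Delta\le1$. Also
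$\sd(Z_{j+1})\ge\sqrt2\sd(Z_j)-1$, so $\sigma>0$. Normalize the process so that
$\mu=0$ and $\sigma=1$. By \eqref{ode} and \eqref{stein}, $2^{-j/2}Z_j$ tends
in law to a standard normal variable, and by Lemma~\ref{expo} all moments
converge. The third cumulant $\chi_j$ of $Z_j$ satisfies
\[
\chi_{j+1}=2\chi_j+3\Cov\bigl((\Sigma-\E\Sigma)^2,\xi\bigr)+O(2^{j/2}).
\]
The covariance divided by $2^j$ has a positive limit, so $\chi_j\ge cj2^j$ for
large $j$.

Let $\theta=\sqrt{J/n}$ and let $i$ be the largest integer with
$\theta\le c_12^{-i/2}$. Then $2^{J-i}$ is of order $J$. By \eqref{mom} and
\eqref{cauchy},
\[
\log M_i(\theta)=2^i\theta^2/2+\chi_i\theta^3/6+O(\theta).
\]
With \eqref{square} this gives, for large $J$,
\[
\log M_J(\theta)=2^{J-i}\bigl(\log M_i(\theta)+O(\theta)\bigr)
\ge n\theta^2/2+cJ^2\theta .
\]
Suppose that $\P(|S_n-B_n|>x)\le n^{-a}$. By the Cauchy--Schwarz inequality,
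\[
M_J(\theta)\le e^{\theta x+n\theta^2/2}+M_J(2\theta)^{1/2}n^{-a/2}.
\]
By Lemma~\ref{expo} the last term is at most $1/n$ if $a$ is large. Comparing
the two bounds gives $x\ge cJ^2-1$.

(b) Let $\ell_r=3^r$ and
\[
F(x_{-\infty}^0)=x_0+\sum_{r\ge1}\ell_r^{-\alpha}\sign(x_{-\ell_r+1}+\dots+x_0).
\]
Then $\var_k(F)=O(k^{-\alpha})$ and
$\sd(S_n)\le\sqrt n\,\bigl(1+\sum_r\ell_r^{-\alpha}\sqrt{2\ell_r}\bigr)\le C\sqrt n$.
All the terms of $F$ are increasing functions, so all covariances between their
shifts are nonnegative by Harris' inequality. In particular the covariances
$v_k=\Cov(F(X_{-\infty}^0),F(X_{-\infty}^k))$ are nonnegative and summable, and
$1\le\sigma<\infty$.

The covariance of one sign with the majority of $\ell$ signs containing it is
at least $c\ell^{-1/2}$. Choosing $\ell_r\in(n,3n]$ gives
$v_k\ge cn^{-\alpha-1/2}$ for $k\le n$. Hence
\[
n\sigma^2-\Var(S_n)=2\sum_{k\ge1}\min\{k,n\}\,v_k\ge cn^{3/2-\alpha}.
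\]
In any coupling, $\|S_n-\sigma B_n\|_2\ge\sigma\sqrt n-\sd(S_n)\ge cn^{1-\alpha}$.
On the other hand $\|S_n-\sigma B_n\|_4\le Cn$. So
$\P(|S_n-\sigma B_n|>x)\le n^{-4}$ implies $\|S_n-\sigma B_n\|_2\le x+C$, and
therefore $x\ge cn^{1-\alpha}-C$.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof uses the total size of the influence of the past on the future sums.
It never uses how long that influence lasts. This is why chains with summable
memory behave differently from intermittent maps, in which a single long
excursion moves the sum by a polynomial amount.

The order $\log^2n$ is optimal for processes with almost independent
increments, but the example in Proposition~\ref{sharp}(a) does not have
stationary increments. For chains satisfying Assumptions~\ref{a1}
and~\ref{a2}, and for quasimorphisms, we have not determined the exact power of
the logarithm. By \cite{Ba} and Corollary~\ref{asip}, the best error valid in
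each of these classes lies between $\log n$ and $\log^2n$. For finite ergodic
Markov chains it is $\log n$, by \cite{MR}.

\end{document}
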